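\documentclass[11pt]{amsproc}

\usepackage{amsmath,amsthm,amsfonts,amssymb,setspace}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\F}{{\mathbf F}}
\newcommand{\Nb}{{\mathbb N}}
\newcommand{\Pb}{{\mathbb P}}
\newcommand{\PSL}{{\rm PSL}}

\title{A short proof of a sublinear bound for laws of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\onehalfspace

\begin{abstract}
We give a short proof of Thom's theorem that the groups of order at most $n$ have a common law of length $O(n\log\log(n)^{9/2}/\log(n)^2)$. The proof yields the stronger bound $O(n^{3/4+\varepsilon})$. It is elementary, except that the classification of finite simple groups is used once, in order to count them.
\end{abstract}

\maketitle

\section{Introduction}

Let $\F_2$ be the free group with basis $a,b$. A word $w\in\F_2$ is a \emph{law} for a group $G$ if $w(g,h)=1$ for all $g,h\in G$. How short can a non-trivial word be if it is a law for all groups of order at most $n$? This question comes from Bou-Rabee's quantitative study of residual finiteness \cite{br}. Thom \cite[Theorem 5.1]{thom} showed that there is such a word of length
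\begin{equation}\label{thombound}
O\left(\frac{n\log\log(n)^{9/2}}{\log(n)^2}\right).
\end{equation}

In this note we give a simpler proof of Thom's theorem, with the bound $O(n^{3/4+\varepsilon})$ in place of \eqref{thombound}. We first find a law for simple groups, and then pass to all finite groups by a single induction. The result is Theorem \ref{main} in the last section. The induction rests on the observation that a fixed power of every element centralizes all normal subgroups of bounded order. Hence each step can dispose of a normal subgroup whose order is at least a large constant, and this pays for the constant factors lost in that step.

The first polynomial bound was $O(n^3)$, see \cite{br,brm}. Kassabov and Matucci \cite{km} lowered it to $O(n^{3/2})$ by means of a theorem of Lucchini \cite{luc}. Thom's proof of \eqref{thombound} treats nilpotent, solvable, simple and semi-simple groups in turn. Besides the Classification of Finite Simple Groups (CFSG), it uses short words in the lower central and derived series of $\F_2$, bounds on the derived length of solvable linear groups, Fitting's structure theory, laws for symmetric groups, Schreier's conjecture, tables of maximal element orders, and the prime number theorem. Of all these we need only the CFSG, in the form of the list of simple groups and their orders.

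The best upper bound known to us is $O(n^{2/3}\log(n)^{3+\varepsilon})$, due to Bradford and Thom \cite{bt}; we do not improve on it. Their proof keeps the reductions of \cite{thom} and adds the expansion theorem of Breuillard and Gamburd \cite{bg}, which serves to find pairs of random words in a common Borel subgroup of $\PSL_2(p)$. We borrow the idea of using such pairs, but obtain them from the Cauchy--Schwarz inequality. The groups $\PSL_2(p)$ are also the source of the known lower bound, which has order $n^{1/3}$; see \cite{br,thom}.

\section{Preliminaries}

We write $|w|$ for the length of $w\in\F_2$, and we put $v^t=t^{-1}vt$ and $[u,v]=u^{-1}v^{-1}uv$. A word $w$ \emph{vanishes} at a pair $(g,h)$ of elements of a group if $w(g,h)=1$.

Recall that in a free group the centralizer of a non-trivial element is cyclic, and that two non-commuting elements are a basis of the subgroup they generate. We will use the following consequence:
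\begin{equation}\label{noncomm}
\text{if $u,v\in\F_2$ are non-trivial, then $[u,v^t]\neq1$ for some $t\in\{1,a,b\}$.}
\end{equation}
Indeed, otherwise $u,v,v^a,v^b$ all have the same centralizer. This would be a non-trivial cyclic normal subgroup of $\F_2$, and there is no such subgroup.

Our first lemma is a weighted form of the usual commutator lemma \cite{hadad,km,kt}. The weights are handled as in the standard proof of Kraft's inequality.

\begin{lemma}\label{commut}
Let $w_1,\dots,w_m\in\F_2$ be non-trivial. There is a non-trivial $w\in\F_2$ that vanishes wherever one of the $w_i$ does, and satisfies
$$\sqrt{|w|}\leq 7\sum_{i=1}^m\sqrt{|w_i|}.$$
In particular, $|w|\leq 49m^2\max_i|w_i|$.
\end{lemma}

\begin{proof}
We keep a list of non-trivial words in which each entry $u$ has a weight $r$, a power of two with $|u|+2\leq r^2$. Start with the words $w_i$ and their least possible weights $r_i$, so that $2\leq r_i\leq2\sqrt{3|w_i|}$. Append copies of $a$ with weight $2$ until the total weight $R$ is a power of two. Then $R\leq2\sum_i r_i\leq7\sum_i\sqrt{|w_i|}$.

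A sum of two or more distinct powers of two is not a power of two. So, as long as the list has more than one entry, it has two entries $u,v$ of the same weight $r$. Replace them by a non-trivial commutator $[u,v^t]$ as in \eqref{noncomm}, with weight $2r$. This is allowed, since
$$|[u,v^t]|+2\leq2(|u|+2)+2(|v|+2)\leq(2r)^2.$$
The total weight is unchanged, and the new word vanishes wherever $u$ or $v$ does. We end with a single word $w$, and $|w|\leq R^2$.
\end{proof}

Extensions are treated by the usual substitution, as in \cite[Lemma 2.2]{thom}.

\begin{lemma}\label{ext}
For non-trivial $u,v\in\F_2$ there is a non-trivial word $u\circ v\in\F_2$ of length at most $3|u||v|$ with the following property. If $M\leq N$ are normal subgroups of a group $G$, $u$ is a law for $N/M$ and $v$ is a law for $G/N$, then all values of $u\circ v$ in $G$ lie in $M$.
\end{lemma}

\begin{proof}
By \eqref{noncomm} there is $t\in\{a,b\}$ such that $v$ and $v^t$ do not commute. Then $u\circ v:=u(v,v^t)$ is non-trivial and has length at most $|u|(|v|+2)$. The values of $v$ and $v^t$ lie in $N$, and $u$ maps $N\times N$ into $M$.
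\end{proof}

\section{Simple groups}

We begin with $\PSL_2(q)$, acting on the $q+1$ points of the projective line. Only the identity fixes three points. Every point stabilizer is conjugate to a group of affine maps $z\mapsto\lambda z+\mu$, and is therefore metabelian. Following \cite{bt}, which builds on \cite{kt}, we look for two random words with a common fixed point and finish with a union bound.

\begin{proposition}\label{psl}
For every integer $Q\geq2$ there is a non-trivial word of length $O(Q^2\log(Q)^3)$ that is a law for all groups $\PSL_2(q)$ with $q<Q$.
\end{proposition}

\begin{proof}
The elements $a_i=b^{-i}ab^i$, $0\leq i\leq3$, freely generate a subgroup of $\F_2$. Fix sets $U\subset\langle a_0,a_1\rangle$ and $V\subset\langle a_2,a_3\rangle$, each consisting of $2Q$ words of length $O(\log Q)$. Let $x=u^{-1}u'$, where $(u,u')$ is a uniformly random pair of distinct elements of $U$. Let $y$ be obtained independently from $V$ in the same way. Being non-trivial elements of different factors of a free product, $x$ and $y$ never commute. Hence the random word
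$$v=[[x,y],[x^{-1},y]]$$
is always non-trivial. Its length is $O(\log Q)$.

Fix $q<Q$ and $g,h\in\PSL_2(q)$. Through $a\mapsto g$, $b\mapsto h$, the group $\F_2$ acts on the projective line, which has $d=q+1\leq Q$ points. For each point $z$, the Cauchy--Schwarz inequality gives at least $|U|^2/d$ pairs $(u,u')\in U^2$ with $uz=u'z$. Only $|U|\leq|U|^2/(2d)$ of them have $u=u'$. The same count applies to $V$, so
$$\Pb(xz=z)\geq\frac1{2d}\qquad\text{and}\qquad\Pb(yz=z)\geq\frac1{2d}.$$
In particular, the number $f(x)$ of fixed points of $x$ has expectation at least $1/2$. We claim that
$$\Pb\big(v(g,h)=1\mid x\big)\geq\frac{f(x)}{4d}.$$
This is clear if $f(x)=0$. If $f(x)$ is $1$ or $2$, then $y$ fixes a chosen fixed point of $x$ with probability at least $1/(2d)$, and in that event $v(g,h)=1$ because the stabilizer is metabelian. If $f(x)\geq3$, then $x(g,h)=1$, and so $v(g,h)=1$ for every $y$. This proves the claim. Averaging over $x$, we get $\Pb(v(g,h)=1)\geq1/(8Q)$.

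Now take $m=\lceil56\,Q\log Q\rceil$ independent copies of $v$. For a given triple $(q,g,h)$, the probability that none of them vanishes at $(g,h)$ is at most $\exp(-m/(8Q))\leq Q^{-7}$. There are fewer than $Q^7$ triples, so some choice of the $m$ words covers all of them. Lemma \ref{commut} turns these words into a law of length $O(m^2\log Q)$.
\end{proof}

The other simple groups are so few that a crude bound on their element orders is enough. It is a special case of Lucchini's theorem \cite{luc}, and we include a proof for completeness.

\begin{lemma}\label{order}
Every cyclic subgroup $C$ of a non-abelian finite simple group $T$ satisfies $|C|^2\leq|T|$.
\end{lemma}

\begin{proof}
Let $p$ be the largest prime dividing $|T|$, and let $P_1,\dots,P_s$ be the subgroups of prime order of $C$. Their orders are distinct, so $s<p$. Each normalizer $N_T(P_i)$ is a proper subgroup, so $T$ acts faithfully on its cosets, and therefore its index is at least $p$. Thus some $g\in T$ lies in none of these $s$ normalizers. A subgroup of prime order of $C\cap C^g$ would equal both $P_i$ and $P_i^g$ for some $i$. Hence $C\cap C^g=1$, and $|C|^2=|CC^g|\leq|T|$.
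\end{proof}

The following count is our only use of the CFSG.

\begin{lemma}\label{count}
Up to isomorphism, there are $O(n^{1/8}\log n)$ non-abelian simple groups of order at most $n$ that are not of the form $\PSL_2(q)$.
\end{lemma}

\begin{proof}
By the CFSG, with finitely many exceptions a non-abelian finite simple group is either alternating or a group $X_r(q)$ in one of sixteen families of Lie type, indexed by the rank $r$ and a prime power $q$. The order formulas \cite[p.~xvi]{atlas} show that $|X_r(q)|\geq q^r$. They also show that $|X_r(q)|\geq cq^8$ for an absolute constant $c>0$, except for $\PSL_2(q)$, ${}^2{\rm B}_2(q)$ and ${}^2{\rm G}_2(q)$.

In the last two families $q$ is a power of $2$ or of $3$. So these families, like the alternating groups, have $O(\log n)$ members of order at most $n$. For all remaining groups to be counted, we have $r\leq\log_2n$ and $q=O(n^{1/8})$.
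\end{proof}

\begin{proposition}\label{simple}
Let $\alpha>3/4$. For every $n\in\Nb$ there is a non-trivial word of length $O_\alpha(n^\alpha)$ that is a law for all simple groups of order at most $n$, abelian or not.
\end{proposition}

\begin{proof}
Let $E$ be the set of all element orders that occur in the groups counted in Lemma \ref{count}. For every $\delta>0$, a positive integer not exceeding $n$ has $O_\delta(n^\delta)$ divisors \cite[Theorem 315]{hw}. By Lagrange's theorem and Lemma \ref{count}, it follows that $|E|=O_\delta(n^{1/8+\delta})$ for every $\delta>0$. By Lemma \ref{order}, no member of $E$ exceeds $n^{1/2}$. Applied to the words $a^i$ with $i\in E\cup\{1\}$, Lemma \ref{commut} therefore gives a law of length $O_\delta(n^{3/4+2\delta})$ for all these groups. We choose $\delta$ with $3/4+2\delta=\alpha$.

If $|\PSL_2(q)|\leq n$, then $q=O(n^{1/3})$, so Proposition \ref{psl} gives a common law of length $O(n^{2/3}\log(n)^3)$ for these groups. The abelian simple groups satisfy $[a,b]$. Lemma \ref{commut} merges the three laws into one.
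\end{proof}

\section{General case}

Fix $\beta>\alpha>3/4$. By Proposition \ref{simple}, there are a constant $A\geq1$ and non-trivial words $s_1,s_2,\dots$ such that $|s_j|\leq A2^{\alpha j}$ and $s_j$ is a law for all simple groups of order less than $2^{j+1}$. Choose an integer $J\geq1$ so large that
\begin{equation}\label{tail}
7\sqrt{8A}\,\sum_{j\geq J}2^{-(\beta-\alpha)j/2}\leq1,
\end{equation}
and put $B=(2^J)!$. The constant $B$ depends only on $\alpha$ and $\beta$.

\begin{proposition}\label{induction}
For every integer $k\geq0$ there is a non-trivial word $w_k\in\F_2$ of length at most $B2^{\beta k}$ that is a law for all groups of order at most $2^k$.
\end{proposition}

\begin{proof}
For $k<J$ we take $w_k=a^B$. Let $k\geq J$, and suppose that $w_0,\dots,w_{k-1}$ have been found. For $J\leq j\leq k$ put
$$v_j=[\,s_j\circ w_{k-j},\;t_j^B\,],$$
where $t_j\in\{a,b\}$ is chosen so that $v_j\neq1$. This is possible because no non-trivial word commutes with both $a^B$ and $b^B$.

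We claim that every group $G$ of order at most $2^k$ satisfies one of the laws $v_j$. If $|G|<2^J$, then all $B$-th powers in $G$ are trivial and the claim is clear. Otherwise, take a chief series of $G$. Let $N$ be its smallest term of order at least $2^J$, and let $M$ be the term just below $N$. Then
$$|M|<2^J\qquad\text{and}\qquad2^j\leq|N|<2^{j+1}\quad\text{for some $j$ with }J\leq j\leq k.$$
Since $|G/N|\leq2^{k-j}$, the word $w_{k-j}$ is a law for $G/N$. The chief factor $N/M$ is a direct product of simple groups of order less than $2^{j+1}$, so $s_j$ is a law for $N/M$. By Lemma \ref{ext}, all values of $s_j\circ w_{k-j}$ in $G$ lie in $M$. Conjugation by any $g\in G$ permutes the fewer than $2^J$ elements of $M$, so $g^B$ centralizes $M$. Thus $v_j$ is a law for $G$, as claimed.

Let $w_k$ be the word obtained from $v_J,\dots,v_k$ by Lemma \ref{commut}. It is a non-trivial law for all groups of order at most $2^k$. As for its length, we have
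$$|v_j|\leq6\cdot A2^{\alpha j}\cdot B2^{\beta(k-j)}+2B\leq8A\cdot2^{-(\beta-\alpha)j}\cdot B2^{\beta k},$$
and so \eqref{tail} gives $\sqrt{|w_k|}\leq7\sum_{j=J}^k\sqrt{|v_j|}\leq\sqrt{B2^{\beta k}}$.
\end{proof}

Taking $\alpha=3/4+\varepsilon/2$, $\beta=3/4+\varepsilon$ and $k=\lceil\log_2n\rceil$, we arrive at the main result.

\begin{theorem}\label{main}
Let $\varepsilon>0$. For every $n\in\Nb$, the groups of order at most $n$ have a common non-trivial law in $\F_2$ of length $O_\varepsilon(n^{3/4+\varepsilon})$. In particular, they have one of length $O(n^{4/5})$, and hence of length
$$O\left(\frac{n\log\log(n)^{9/2}}{\log(n)^2}\right).$$
\end{theorem}

Unlike the explicit word of \cite{thom}, our word involves a random choice, made in Proposition \ref{psl}. This can be replaced by a greedy search that takes time polynomial in $n$. Indeed, the random word $v$ has $O(Q^4)$ possible values, and by averaging one of them covers a proportion at least $1/(8Q)$ of the triples not yet covered.

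Finally, the same proof gives the exponent of \cite{bt} if one allows more information about simple groups. In a non-abelian finite simple group $T$ other than $\PSL_2(q)$, all elements have order $O(|T|^{1/4})$; see \cite[Section 4]{thom}, which relies on \cite{ks}. With this in place of Lemma \ref{order}, the first law in the proof of Proposition \ref{simple} has length $O_\delta(n^{1/2+2\delta})$, so that proposition holds for all $\alpha>2/3$. The induction is unchanged and yields laws of length $O_\varepsilon(n^{2/3+\varepsilon})$.

\end{document}
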